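# Relaxation and blow-up for mean-field pulse-coupled oscillators without convexity or monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the stability theorem of Carrillo, Dou, Roux and Zhou for pulse-coupled oscillators with phase response $K$, replacing its exponents by $\min K'$ and $\max K'$. We then prove the dichotomy between exponential relaxation and finite-time blow-up for every non-constant monotone $K$, and for a class of non-monotone $K$ that includes quadratic integrate-and-fire neurons. Both results allow any coupling strength and persist under $C^1$-small perturbations of $K$. At weak coupling we give a criterion for general $K$ that is necessary and sufficient outside borderline cases. Finally, blow-up is generic whenever $K$ is larger at threshold than at reset.

## 1. Introduction

### 1.1 The equation

The phase density of the oscillators solves $\partial_t\rho+\partial_\phi((1+K(\phi)N(t))\rho)=0$ on $[0,\Phi_F]$. The firing rate $N$ is the flux at $\Phi_F$, and this flux is reinjected at $0$.

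Following [1], let $Q$ be the quantile function of $\rho$, let $d\tau=N\,dt$, and put $h=1/N$. We normalise $\Phi_F=1$ by passing to $Q/\Phi_F$, $h/\Phi_F$ and $K(\Phi_F\,\cdot)/\Phi_F$. The equation becomes
$$
\partial_\tau Q+\partial_\eta Q=h(\tau)+K(Q),\qquad Q(\tau,0)=0,\quad Q(\tau,1)=1. \tag{1}
$$

All response functions below are positive and in $C^2[0,1]$. A *solution* has $Q$ of class $C^1$ and nondecreasing in $\eta$, and $h$ continuous and positive. We write $Z=\partial_\eta Q$. The sup norm is $\|\cdot\|$, the $L^p(0,1)$ norm is $\|\cdot\|_p$, and $\operatorname{osc}=\max-\min$.

Let $\mathcal X$ be the set of nondecreasing $q\in C^1[0,1]$ with
$$q(0)=0,\qquad q(1)=1,\qquad q'(1)-K(1)=q'(0)-K(0)>0,$$
with the $C^1$ topology. We use the following facts from [1, Theorems 1.3, 1.4, 3.1, 3.2].

- Each datum in $\mathcal X$ has a unique maximal solution on an interval $[0,\tau^*)$. If $\tau^*<\infty$, then $h\to0$ at $\tau^*$. This is called *blow-up*.
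- If $T<\tau^*$, nearby data also have solutions on $[0,T]$, and $Q(T)\in C^1$ depends continuously on the datum.
- If $\int_0^1d\phi/K\le1$, every solution blows up. Otherwise there is a unique steady state, given by $Z^*=h^*+K(Q^*)$ and $\int_0^1d\phi/(h^*+K)=1$.

The last formulas show that $Q^*$ depends continuously on $K$.

### 1.2 Previous results

Mauroy and Sepulchre [2] proved a global dichotomy for convex or concave $K$: convergence to the steady state if $K'<0$, and blow-up if $K'>0$. The best global results I know of are those of Carrillo, Dou, Roux and Zhou [1]; see also the survey [3, §6.2]. Their main estimate is
$$
e^{k_{\min}\tau}\|Z_1(0)-Z_2(0)\|_1\le\|Z_1(\tau)-Z_2(\tau)\|_1\le e^{k_{\max}\tau}\|Z_1(0)-Z_2(0)\|_1 ,
$$
where
$$k_{\min}=K'(0)+\int_0^1\min(K'',0),\qquad k_{\max}=K'(0)+\int_0^1\max(K'',0).$$
It gives convergence of global solutions if $k_{\max}<0$, and blow-up of all non-steady solutions if $k_{\min}>0$. They also prove global existence when $K'\le0$ and $Z(0)>K(Q(0))$ [1, Theorem 5.1].

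The conditions on $k_{\min}$ and $k_{\max}$ are stronger than strict monotonicity. For example, $K'=-1+\frac12\sin2\pi m\phi$ has $\max K'=-\frac12$ but $k_{\max}=m-1$.

For non-monotone $K$, the stability results I know of are linear or local [4, 5, 6], and [1] lists the dynamics as open. Whether the dichotomy persists for quadratic integrate-and-fire oscillators was studied, for finite populations, in [7].

### 1.3 New results

**Theorem 1 (sharp stability).** Let $a_-=\min K'$ and $a_+=\max K'$. For two solutions on $[0,\tau]$, the difference $u=Q_1-Q_2$ satisfies
$$
e^{a_-\tau}\operatorname{osc}u(0)\le\operatorname{osc}u(\tau)\le e^{a_+\tau}\operatorname{osc}u(0). \tag{2}
$$
For every $K$, neither exponent in (2) can be improved. In the norm of [1], with $c=\|K''\|/2$,
$$
\frac{e^{a_-\tau}}{1+c\tau}\|\partial_\eta u(0)\|_1\le\|\partial_\eta u(\tau)\|_1\le(1+c\tau)e^{a_+\tau}\|\partial_\eta u(0)\|_1 .
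$$

Call $K$ **relaxing** if $K(0)>K(1)$, $\int_0^1 d\phi/K>1$, and there are $C,\gamma>0$, depending only on $K$, such that every solution satisfies
$$
\|Q(\tau)-Q^*\|\le Ce^{-\gamma\tau}\|Q(0)-Q^*\|\qquad(0\le\tau<\tau^*). \tag{3}
$$
The restriction $\tau<\tau^*$ is unavoidable, because concentrated data blow up for every $K$ (Remark 7). Put $\check K(\phi)=K(1-\phi)$.

**Proposition 2.**

(a) If $K$ is relaxing, then, with new constants,
$$\|Z(\tau)-Z^*\|_p\le Ce^{-\gamma\tau}\|Z(0)-Z^*\|_p\qquad(1\le p\le\infty).$$
The data with global solutions form an open subset of $\mathcal X$ containing $Q^*$, and their firing rates converge exponentially to $1/h^*$.

(b) If $\check K$ is relaxing, every non-steady solution for $K$ blows up, and
$$\tau^*\le\gamma^{-1}\log\big(C/\|Q(0)-Q^*\|\big).$$

**Theorem 3 (dichotomy).** Assume one of the following:

- **(M)** $K$ is monotone, not necessarily strictly;
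- **(S)** $K'''=\lambda K'$ for a constant $\lambda>-4\pi^2$.

If $K(0)>K(1)$ and $\int_0^1d\phi/K>1$, then $K$ is relaxing. If $K(0)<K(1)$, every non-steady solution blows up. When $\int_0^1d\phi/K>1$, the same conclusions hold for all response functions in a $C^1$-neighbourhood of $K$.

Class (S) contains all quadratic polynomials and all sinusoids of period greater than $1$. The constant $-4\pi^2$ is sharp (Remark 11).

**Corollary 4 (quadratic integrate-and-fire neurons).** Let the voltage obey $v'=I+v^2>0$ on $[v_R,v_F]$, with total pulse strength $g_0\in(0,v_F-v_R)$. If $v_R+v_F>0$, the model is relaxing. If $v_R+v_F<0$, every non-steady solution blows up.

*Proof.* Before normalisation, $d\phi=dv/(I+v^2)$ and $K=g_0/(I+v^2)$. Hence $K''=2g_0-4IK$, and after normalisation $\lambda=-4I\Phi_F^2$. If $I>0$, then $\Phi_F<\pi/\sqrt I$, so (S) holds for every $I$. Finally, $\int d\phi/K=(v_F-v_R)/g_0>1$, and $K(0)-K(1)$ has the sign of $v_R+v_F$. ∎

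This $K$ is non-monotone whenever $v_R<0<v_F$.

**Theorem 5 (weak coupling).** Let $K=\varepsilon k$ with $k$ fixed, and put
$$\beta_n=2\pi n\int_0^1k(\phi)\sin(2\pi n\phi)\,d\phi\qquad(n\ge1).$$
For all sufficiently small $\varepsilon>0$:

1. if $\inf_n\beta_n>0$, then $K$ is relaxing;
2. if some $\beta_n<0$, then $K$ is not relaxing;
3. if $\sup_n\beta_n<0$, then every non-steady solution blows up.

The signs of the $\beta_n$ form the classical linear stability criterion [4, 5]. Theorem 5 shows that the criterion is global.

**Theorem 6 (generic blow-up).** For every $K$ with $K(0)<K(1)$, the data with global solutions are nowhere dense in $\mathcal X$.

We do not treat finite populations, continuation after blow-up, or the case $K(0)=K(1)$. The constants in case (S) come from a compactness argument.

**Sources of ideas.** The formulation (1) and the transport equation for $Z$ are from [1]. Contraction of an inverse profile in oscillation is also used by Bhattacharya [8], for the noisy inhibitory leaky model. Case (M) uses a Doeblin argument. Case (S) uses the Möbius structure of Riccati flows, familiar for oscillators without reset [9, 10]. The reset destroys the Möbius invariants, and the main point of our proof is that the resulting defect has a sign. Entropy monotonicity, used in Theorem 5, is known for the Kuramoto model [11].

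## 2. Proof of Theorem 1 and Proposition 2

Put $\kappa=\|K'\|$ and $\delta=K(0)-K(1)$. A dot denotes the derivative $\partial_\tau+\partial_\eta$ along characteristics. Constants $C,c>0$ may change from line to line.

**Particles.** At the boundary, (1) gives
$$Z(\tau,0)=h+K(0),\qquad Z(\tau,1)=h+K(1).$$
Extend $Q$ by $Q(\tau,\eta+1)=Q(\tau,\eta)+1$. The particle with label $\xi$ has position $X(\tau,\xi)=Q(\tau,\xi+\tau)$, and its phase is $X$ modulo $1$. It fires when $\xi+\tau\in\mathbb Z$.

Differentiating the characteristic equation with respect to the label gives
$$
\dot Z=K'(Q)Z\ \text{ between firings},\qquad Z\mapsto Z+\delta\ \text{ at a firing}. \tag{4}
$$
In particular, $Z>0$ after one unit of time. Following the particle reset at time $\sigma$ until it fires gives
$$
\int_\sigma^{\sigma+1}h\le1,\qquad h(\sigma+1)+K(1)=e^{A(\sigma)}\big(h(\sigma)+K(0)\big), \tag{5}
$$
where $A(\sigma)=\int_\sigma^{\sigma+1}K'(Q(t,t-\sigma))\,dt$. Note that
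$$
A'(\sigma)=K'(1)-K'(0)-\int_\sigma^{\sigma+1}\big(K''(Q)Z\big)(t,t-\sigma)\,dt. \tag{6}
$$
If $\delta>0$, then (4) also gives
$$
Z(\tau+1,\eta)\ge e^{-\kappa}\big(Z(\tau,\eta)+\delta\big). \tag{7}
$$

**Remark 7.** If $\min Z(0)<e^{-\kappa}K(1)$, then (4) and $h>0$ force $\tau^*\le1$.

Conversely, suppose $\delta>K(1)e^\kappa(e^\kappa-1)$, which holds in Theorem 5(1) for small $\varepsilon$. By (7) and (4),
$$Z\ge e^{-\kappa}\min\{\min Z(0),\ \delta/(e^\kappa-1)\}$$
at all times. So every datum with $\min Z(0)>e^\kappa K(1)$ has $h$ bounded below by a positive constant, and its solution is global.

**Time reversal.** If $(Q,h)$ is a solution for $K$ on $[0,T]$, then
$$\big(1-Q(T-\tau,1-\eta),\ h(T-\tau)\big)$$
is a solution for $\check K$.

**Differences.** For two solutions put $u=Q_1-Q_2$ and $g=h_1-h_2$. At both endpoints, $u=0$ and $\partial_\eta u=g$. Thus $u$ is $C^1$ on $[0,T]\times\mathbb T$, where $\mathbb T=\mathbb R/\mathbb Z$, and $\|u\|\le\operatorname{osc}u\le2\|u\|$. It satisfies
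$$
\dot u=au+g(\tau),\qquad a=\int_0^1K'(Q_2+\theta u)\,d\theta\in[a_-,a_+]. \tag{8}
$$

We use a standard envelope rule. If $V\in C^1([0,T]\times\mathbb T)$, then $\max_\eta V$ is Lipschitz. Wherever it is differentiable, its derivative equals $\dot V$ at any maximiser. The same holds for the minimum.

*Proof of Theorem 1.* Let $\eta_+$ maximise and $\eta_-$ minimise $u(\tau,\cdot)$. For almost every $\tau$,
$$
\frac d{d\tau}\operatorname{osc}u=a(\tau,\eta_+)\max u+a(\tau,\eta_-)(-\min u),
$$
because $g$ cancels. Both $\max u$ and $-\min u$ are nonnegative. So the right side lies between $a_-\operatorname{osc}u$ and $a_+\operatorname{osc}u$, which proves (2).

For optimality, fix $\phi_0\in(0,1)$ and a datum $Q_2(0)$ with positive derivative. Let $u(0)\ge0$ be a small smooth bump supported where $Q_2(0)$ is close to $\phi_0$. Uniformly in $\xi$,
$$u(\tau,\xi+\tau)=(1+\tau a(0,\xi))\,u(0,\xi)+\tau g(0)+o(\tau).$$
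So the initial growth rate of $\operatorname{osc}u$ is as close to $K'(\phi_0)$ as we wish.

Finally, $y=Z_1-Z_2$ does not jump at firings, and
$$
\dot y=K'(Q_1)y+\big(K'(Q_1)-K'(Q_2)\big)Z_2. \tag{9}
$$
Integrate along particles and then over labels. Since $\int_0^1 Z_2=1$,
$$
\|y(\tau)\|_1\le e^{a_+\tau}\|y(0)\|_1+\|K''\|\int_0^\tau e^{a_+(\tau-t)}\operatorname{osc}u(t)\,dt .
$$
Now (2) and $\operatorname{osc}u(0)\le\frac12\|y(0)\|_1$ give the upper bound. Time reversal gives the lower bound. ∎

*Proof of Proposition 2.* (a) Use (9) with $Q_1=Q$ and $Q_2=Q^*$. Along a particle, the integral of $K'(Q^*)$ over one unit of time is
$$-\gamma_0:=\log\big(Z^*(1)/Z^*(0)\big)<0.$$
By (3), $|K'(Q)-K'(Q^*)|\le Ce^{-\gamma\tau}\min(1,\|y(0)\|_1)$. For $0<\gamma'<\min(\gamma,\gamma_0)$, variation of constants therefore gives
$$
|y(\tau,\xi+\tau)|\le Ce^{-\gamma'\tau}\big(|y(0,\xi)|+\|y(0)\|_1\big).
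$$
This proves the $L^p$ bounds.

Since $h-h^*=y(\tau,1)$, the firing rate of a global solution converges exponentially. For the same reason, data in a $C^1$-neighbourhood of $Q^*$ keep $h\ge h^*/2$, so their solutions are global. Every global solution enters this neighbourhood, and continuous dependence gives openness.

(b) Apply (3) to the reversal of a solution on $[0,T]$. This gives
$$\|Q(0)-Q^*\|\le Ce^{-\gamma T}\|Q(T)-Q^*\|\le Ce^{-\gamma T}.\qquad∎$$

Classes (M) and (S) are invariant under $K\mapsto\check K$. To prove Theorem 3, we may therefore assume $\delta>0$ and $\int_0^1d\phi/K>1$. We must show that every $\tilde K$ sufficiently $C^1$-close to $K$ is relaxing. We write $\tilde Q^*$ for its steady state.

## 3. Theorem 3 in case (M)

Here $K'\le0$. Choose a closed interval $J\subset(0,1)$ of positive length on which $K'(Q^*)<0$. The function $\int_0^1K'(y+\theta(x-y))\,d\theta$ is continuous and strictly negative for $(x,y)\in[0,1]\times Q^*(J)$.

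Let $\|\tilde K-K\|_{C^1}\le\varepsilon$, let $Q$ be a solution for $\tilde K$, and put $u=Q-\tilde Q^*$. For small $\varepsilon$, the coefficient in (8) satisfies
$$-\kappa_0\le a\le\varepsilon\ \text{ everywhere},\qquad a\le-c_0\ \text{ for }\eta\in J,$$
where $\kappa_0,c_0>0$ depend only on $K$. Put $b=\max(-a,0)$.

**Claim.** There are $T>2$ and $c_1>0$, depending only on $K$, with the following property. Let $V\in C^1([0,T]\times\mathbb T)$ and $p(\tau)=V(\tau,0)$. If $V(0,\cdot)\ge0$ and $\dot V\ge b(p-V)$, then
$$\min V(T,\cdot)\ge c_1\int_1^2p .$$

*Proof.* By the envelope rule, $\min V$ is nondecreasing, so $V\ge0$. Hence $\dot V\ge-\kappa_0V+c_0\mathbf 1_J(\eta)\,p$. Integrating along a whole characteristic gives
$$
p(\tau)\ge c_0e^{-\kappa_0}\int_{1-J}p(\tau-r)\,dr\qquad(1\le\tau\le T).
$$
Thus $p_1=p\,\mathbf 1_{[1,T]}$ satisfies $p_1\ge(c_0e^{-\kappa_0})^m\,\mathbf 1_{1-J}^{*m}*p_1$ on $(-\infty,T]$, for every $m$.

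Choose $m$ with $m|J|>2$. The convolution power $\mathbf 1_{1-J}^{*m}$ is continuous, and it is positive in the interior of the interval $m(1-J)$. Choose $T$ so that $[T-3,T-1]$ lies in this interior. Then $p\ge c\int_1^2p$ on $[T-1,T]$. Finally, $V(T,\eta)\ge e^{-\kappa_0}p(T-\eta)$. ∎

Suppose $Q$ exists on $[0,T]$. Put $d=\operatorname{osc}u(0)$, $G(\tau)=\int_0^\tau g$ and $\varrho=\varepsilon e^{\varepsilon T}d$. By Theorem 1, $|(a+b)u|\le\varrho$. So the Claim applies to both
$$
V^+=u-G-\min u(0)+\varrho\tau\qquad\text{and}\qquad V^-=\max u(0)-u+G+\varrho\tau .
$$
Since $V^++V^-\ge d$, adding the two conclusions gives
$$d-\operatorname{osc}u(T)+2\varrho T\ge c_1d.$$
For small $\varepsilon$, it follows that $\operatorname{osc}u(T)\le(1-c_1/2)\operatorname{osc}u(0)$. Iterating, and using (2) at intermediate times, proves (3). ∎

## 4. Theorem 3 in case (S)

We first prove local stability in the sup norm (Lemmas 8 and 9). We then show that every solution reaches the local basin within a fixed time (Lemma 10).

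Let $s_\lambda$ solve $s''=\frac\lambda4s$ with $s(0)=0$ and $s'(0)=1$. For $\lambda>-4\pi^2$ it is positive on $(0,1]$. For any $K$ with a steady state, put
$$
w=1/Z^*,\qquad\Delta(z)=\int_0^1w(\eta)e^{z\eta}\,d\eta .
$$
Since $\delta>0$, we have $w(1)>w(0)$. We write $[f]=f(1)-f(0)$.

### 4.1 Local stability

**Lemma 8.** $\Delta$ has no zero with $\operatorname{Re}z\ge0$.

*Proof.* Let $W=h^*+K$. By (S), both $W''-\lambda W$ and $\Lambda:=W'^2-2WW''+\lambda W^2$ are constant. Differentiating $w=1/W(Q^*)$, with $(Q^*)'=W(Q^*)$, gives $w'=-W'/W$ and $w''=\Lambda w+W''-\lambda W$. Hence
$$
w'''=\Lambda w',\qquad w'^2-2ww''+\Lambda w^2=\lambda. \tag{10}
$$

We claim that $\Lambda>-4\pi^2$. Otherwise $w=c+r\cos(\Omega\eta+\theta)$ with $\Omega\ge2\pi$, and $c>|r|$ because $w>0$ over a full period. By (10), $\lambda=-\Omega^2(c^2-r^2)$. Integrating over one period gives
$$1=\int_0^1\frac{d\eta}w\ge\frac{2\pi}{\sqrt{-\lambda}},$$
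contrary to (S).

Suppose $\Delta(z)=0$. Then $z\ne0$, and the solution of $v'+zv=w$ with $v(0)=0$ also has $v(1)=0$. So $f=v'$ has mean zero, equals $w$ at both endpoints, and satisfies $zf+f'=w'$.

Pair this equation with $f$ in the Hermitian form $\langle f_1,f_2\rangle=\int_0^1(f_1'\bar f_2'+\Lambda f_1\bar f_2)$. Using $w'''=\Lambda w'$, we get
$$
\operatorname{Re}z\,\langle f,f\rangle+\tfrac12\big[|f'|^2+\Lambda w^2\big]=[ww''].
$$
At the endpoints $f'=w'-zw$. With (10), the identity becomes
$$
\operatorname{Re}z\,\big(\langle f,f\rangle-[ww']\big)=-\tfrac12|z|^2[w^2]<0 .
$$

It remains to show that $\langle f,f\rangle>[ww']$. Let $B(\eta)=s_\Lambda(\eta)s_\Lambda(1-\eta)$. Then $B'''=\Lambda B'$, $B$ vanishes at the endpoints, $B>0$ on $(0,1)$, and $B'(0)>0>B'(1)$. Choose $\theta>0$ so that $f_0=w-\theta B$ has mean zero.

The function $f_1=f-f_0$ has mean zero and vanishes at both endpoints. Wirtinger's inequality and $\Lambda>-4\pi^2$ give $\langle f_1,f_1\rangle\ge0$. Since $f_0''-\Lambda f_0$ is constant, integration by parts gives $\langle f_0,f_1\rangle=0$ and $\langle f_0,f_0\rangle=[wf_0']$. Therefore
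$$\langle f,f\rangle-[ww']\ge-\theta[wB']>0.\qquad∎$$

**Lemma 9.** There are $\varepsilon_0,C,\gamma>0$ such that, if $\|\tilde K-K\|_{C^1}\le\varepsilon_0$, then (3) holds for all solutions for $\tilde K$ with $\|Q(0)-\tilde Q^*\|\le\varepsilon_0$.

*Proof.* We use the Paley–Wiener theorem [12, Ch. 2, Theorem 4.1]: if $f\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat f\ne0$ on $\operatorname{Re}z\ge0$, then the unit mass at $0$ plus $f$ has a convolution inverse among finite measures on $[0,\infty)$.

Let $\chi(r)=w(1-r)\mathbf 1_{[0,1]}(r)$, and let $\mu=\chi'+\chi$ in the sense of distributions. Then $\mu$ is the sum of an integrable function on $[0,1]$ and a measure $\mu_0$ with atoms $w(1)$ at $0$ and $-w(0)$ at $1$. Its transform is
$$
\hat\mu(z)=(z+1)e^{-z}\Delta(z)=w(1)-w(0)e^{-z}+o(1)\qquad(|z|\to\infty,\ \operatorname{Re}z\ge-1).
$$
By Lemma 8, we can choose $\gamma\in(0,1)$ with $w(0)e^\gamma<w(1)$ and $\hat\mu\ne0$ on $\operatorname{Re}z\ge-\gamma$. Invert $\mu_0$ by a geometric series, and apply the Paley–Wiener theorem to $e^{\gamma r}(\mu_0^{-1}*\mu)$. This shows that $\mu$ has an inverse $\nu$ on $[0,\infty)$ with $\int e^{\gamma r}d|\nu|<\infty$.

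On $[0,T]$, write (8) for $u=Q-\tilde Q^*$ as
$$\dot u=K'(Q^*)u+g+R,\qquad R=(a-K'(Q^*))u.$$
Put $m=\|u(0)\|+\sup_{\tau\le T}e^{\gamma\tau}\|R(\tau)\|$, and extend $g$ by zero to negative times. Since $(\partial_\tau+\partial_\eta)(wu)=w(g+R)$,
$$
w(\eta)u(\tau,\eta)=\int_0^\eta w(r)g(\tau-\eta+r)\,dr+f(\tau,\eta),\qquad|f|\le Cme^{-\gamma\tau}. \tag{11}
$$
Here $f$ collects the contributions of $u(0)$ and $R$.

At $\eta=1$, (11) reads $\chi*g=-f(\cdot,1)$. Let $H$ be the Heaviside function and $G=H*g$. Then $\mu*G=\chi*g+H*\chi*g$, so
$$G=F+H*F,\qquad F=-\nu*f(\cdot,1).$$
Since $|F(\tau)|\le Cme^{-\gamma\tau}$, the oscillation of $G$ on $[\tau-1,\tau]$ is at most $Cme^{-\gamma\tau}$. Integrating by parts in (11) now gives
$$\sup_{\tau\le T}e^{\gamma\tau}\|u(\tau)\|\le C_1m,$$
with $C_1\ge1$ depending only on $K$.

There is $\varepsilon_1>0$ such that $|a-K'(Q^*)|\le1/(2C_1)$ whenever $\|u\|\le\varepsilon_1$ and $\|\tilde K-K\|_{C^1}\le\varepsilon_1$. As long as these bounds hold, we obtain $\|u(\tau)\|\le2C_1e^{-\gamma\tau}\|u(0)\|$. With $\varepsilon_0=\varepsilon_1/(4C_1)$, a continuity argument finishes the proof. ∎

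### 4.2 Every solution reaches the local basin

**Lemma 10.** There is $n$ with the following property. If $\|\tilde K-K\|_{C^1}\le1/n$, then every solution for $\tilde K$ on an interval of length $2n$ satisfies $\|Q(\tau)-\tilde Q^*\|\le\varepsilon_0$ at some time.

This lemma completes the proof of Theorem 3. Indeed, (2) bounds the growth of $\|Q-\tilde Q^*\|$ by a fixed factor up to time $2n$, and Lemma 9 applies from the entry time on.

*Proof.* Suppose not. Then there are $K_n\to K$ in $C^1$, and solutions $(Q_n,h_n)$ for $K_n$ on $[-n,n]$, that stay at distance at least $\varepsilon_0$ from their steady states. Put $\delta_n=K_n(0)-K_n(1)$, so $\delta_n\to\delta>0$. All constants below are independent of $n$, for $n$ large.

**Step 1: a two-point inequality.** Write $s=s_\lambda$. For $0<\ell\le1$,
$$C^{-1}\ell\le s(\ell)\le C\ell,\qquad |s'(\ell)-1|\le C\ell,\qquad |1/s(\ell)-1/\ell|\le C.$$
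For $0\le y<x\le1$ we have
$$
\frac{s'(x-y)}{s(x-y)}\big(K(x)-K(y)\big)=\frac{K'(x)+K'(y)}2. \tag{12}
$$
This identity is linear in $K$. It is checked directly on the basis $1,e^{\pm\sqrt\lambda\phi}$, or on $1,\phi,\phi^2$ if $\lambda=0$.

Fix $\tau\in\mathbb R$ and $r\in(0,1)$, and take $n$ large. Follow the two particles of $Q_n$ that are at $\eta_\pm=(1\pm r)/2$ at time $\tau$. The leader fires at $t_0=\tau+(1-r)/2$ and the follower at $t_0+r$. At time $\tau+1$ they are again at $\eta_\pm$.

Let $\ell\in(0,1)$ be the difference of their positions $X$. Let $\zeta$ be the geometric mean of their values of $Z_n$, and set
$$P=\frac{r\zeta}{s(\ell)}.$$
Denote the values of $\ell$ and $\min(P,1)$ at time $\tau$ by $L_n(\tau,r)$ and $P_n(\tau,r)$.

Outside the window $[t_0,t_0+r]$, equations (4) and (12) give
$$\Big|\frac d{dt}\log P\Big|\le C\|K_n'-K'\|=o(1).$$

Inside the window, the leader's phase is within $\ell$ of $0$ and the follower's phase is within $\ell$ of $1$. Thus $|\dot\ell-\delta_n|\le C\ell$, and so $\frac d{dt}s(\ell)\le\delta_n+Cs(\ell)$. With $-$ and $+$ marking values just before and just after the window,
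$$
s(\ell^+)\le e^{Cr}\big(s(\ell^-)+\delta_nr\big).
$$
By (4), each of the two particles has $Z_n^+\ge e^{-Cr}(Z_n^-+\delta_n)$. The Cauchy–Schwarz inequality gives $\zeta^+\ge e^{-Cr}(\zeta^-+\delta_n)$. Hence
$$
P^+\ge e^{-Cr}\big((1-\theta)P^-+\theta\big),\qquad\theta=\frac{\delta_nr}{s(\ell^-)+\delta_nr}.
$$
Since $\ell^-\le CL_n(\tau,r)$, we obtain
$$
P_n(\tau+1,r)\ge e^{-Cr-o(1)}\big((1-\theta_n)P_n(\tau,r)+\theta_n\big),\qquad\theta_n=\frac1{1+CL_n(\tau,r)/r}. \tag{13}
$$

During the window the follower travels the distance $\ell^-$ at speed at least $h_n$. Therefore
$$
\int_{t_0}^{t_0+r}h_n\le CL_n(\tau,r). \tag{14}
$$

**Step 2: no vacuum in the limit.** Define
$$
\bar L(r)=\sup_\tau\limsup_nL_n(\tau,r),\qquad p(r)=\inf_\tau\liminf_nP_n(\tau,r).
$$
The right side of (13) is nondecreasing in both $P_n$ and $\theta_n$. So $e^{Cr}p\ge(1-\theta)p+\theta$ with $\theta=(1+C\bar L/r)^{-1}$. Solving for $p$ gives
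$$
p(r)\ge\frac1{1+C(r+\bar L(r))}. \tag{15}
$$

On the other hand, $L_n(\tau,r)=Q_n(\tau,\eta_+)-Q_n(\tau,\eta_-)$. The arithmetic–geometric mean inequality gives
$$\partial_rL_n\ge\zeta\ge P_n\,s(L_n)/r.$$
Integrate from $r$ to $1$, where $L_n=1$. Since $1/s(\ell)-1/\ell$ is bounded,
$$
L_n(\tau,r)\le C\exp\Big(-\int_r^1P_n(\tau,r')\frac{dr'}{r'}\Big). \tag{16}
$$

We now apply (15) and (16) twice, using Fatou's lemma in (16).

- Since $\bar L\le1$, we get $p\ge c$ for some $c\in(0,1)$. Hence $\bar L(r)\le Cr^c$.
- It follows that $p(r)\ge1-Cr^c$. Hence $\bar L(r)\le Cr$.

By (14), there is therefore a constant $M$ such that
$$
\limsup_n\int_t^{t+r}h_n\le Mr\qquad(t\in\mathbb R,\ 0<r<1). \tag{17}
$$

**Step 3: a regular entire solution.** By (5) and Helly's theorem, a subsequence of the nondecreasing functions $\int_0^\tau h_n$ converges pointwise. By (17), the limit is $\int_0^\tau h$ with $0\le h\le M$. The limit is continuous, so the convergence is locally uniform.

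The characteristics $x_n(\sigma,\eta)=Q_n(\sigma+\eta,\eta)$ satisfy
$$
x_n(\sigma,\eta)=\int_\sigma^{\sigma+\eta}h_n+\int_0^\eta K_n(x_n(\sigma,r))\,dr .
$$
By Gronwall's lemma, $Q_n$ converges locally uniformly on $\mathbb R\times[0,1]$ to a function $Q$. The characteristics of $Q$ satisfy the same equation with $h$ and $K$. Since $h$ is bounded, $Q$ is globally Lipschitz, and so is the associated function $A$. Moreover, $Q(\tau,1)=1$ and
$$
\|Q(\tau)-Q^*\|\ge\varepsilon_0\qquad(\tau\in\mathbb R). \tag{18}
$$

The identity in (5) passes to the limit almost everywhere, because $h_n\to h$ weakly as measures and $A_n\to A$ locally uniformly. For the bounded function $b=\log(h+K(1))$, it reads
$$
b(\sigma+1)=A(\sigma)+\log\big(e^{b(\sigma)}+\delta\big).
$$
On a bounded interval, the map $b\mapsto\log(e^b+\delta)$ has a Lipschitz constant $q<1$. Iterating into the past gives
$$|b(\sigma)-b(\sigma')|\le\frac{\operatorname{Lip}(A)}{1-q}|\sigma-\sigma'|$$
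for $\sigma,\sigma'$ outside a null set. So $h$ has a globally Lipschitz representative.

It follows that $Q$ is $C^1$, solves (1) with $h\ge0$, and satisfies (4)–(6). In particular,
$$
Z(\tau,\tau-\sigma)=\big(h(\sigma)+K(0)\big)\exp\int_\sigma^\tau K'(Q(t,t-\sigma))\,dt. \tag{19}
$$
Thus $Z$ is Lipschitz, bounded, and bounded away from zero.

**Step 4: a Lyapunov functional.** Put $D=\partial_\eta\log Z$. If $h$ is differentiable at $\sigma$, we may differentiate (19) in $\sigma$. So $D$ exists along almost every characteristic, and
$$
\dot D=K''(Q)Z,\qquad D(\tau,i)=K'(i)-\frac{h'(\tau)}{h(\tau)+K(i)}\quad(i=0,1).
$$
The formula for $i=1$ uses (5) and (6).

Let $E=\frac12(D^2+\lambda Z^2)$. By (S),
$$
\dot E=K''(Q)\,\partial_\eta Z+\lambda K'(Q)Z^2=\partial_\eta\big(K''(Q)Z\big).
$$
Integrate along characteristics and use Fubini's theorem. This shows that $\int_0^1E\,d\eta$ is locally absolutely continuous, with derivative $[K''(Q)Z-E]$.

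At the endpoint $i\in\{0,1\}$ we have $Z=h+K(i)$, so
$$
K''Z-E=\Big\{K''(h+K)-\tfrac12K'^2-\tfrac\lambda2(h+K)^2\Big\}+\frac{K'h'}{h+K}-\frac{h'^2}{2(h+K)^2},
$$
with $K$ and its derivatives evaluated at $\phi=i$. The expression in braces has $\phi$-derivative $(K'''-\lambda K')(h+K)=0$, so it cancels between the two endpoints. Therefore
$$
\mathcal E=\frac12\int_0^1(D^2+\lambda Z^2)\,d\eta+K'(0)\log(h+K(0))-K'(1)\log(h+K(1))
$$
satisfies
$$
\frac{d\mathcal E}{d\tau}=-\frac{h'^2}2\Big(\frac1{(h+K(1))^2}-\frac1{(h+K(0))^2}\Big)\le-c\,h'^2 .
$$

By Step 3, $\mathcal E$ is bounded. Hence $\int_{\mathbb R}h'^2<\infty$. Along some sequence $\tau_j\to\infty$, the functions $h(\tau_j+\cdot)$ therefore converge uniformly on $[-1,0]$ to a constant $\bar h\ge0$.

By the characteristic equation, $Q(\tau_j)$ converges uniformly to a function $\bar Q$ with
$$\bar Q'=\bar h+K(\bar Q),\qquad \bar Q(0)=0,\qquad \bar Q(1)=1.$$
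Then $\int_0^1d\phi/(\bar h+K)=1$, so $\bar h=h^*$ and $\bar Q=Q^*$. This contradicts (18). ∎

## 5. Proof of Theorem 5

In this section constants depend only on $k$, and $k'$ is extended periodically. We have $h^*=1+O(\varepsilon)$ and $Q^*(\eta)=\eta+O(\varepsilon)$. Put $\beta_\infty=k(0)-k(1)$, so that $\delta=\varepsilon\beta_\infty$. Integration by parts gives
$$
\beta_n=\beta_\infty+\int_0^1k'(\phi)\cos(2\pi n\phi)\,d\phi. \tag{20}
$$
The right side vanishes for $n=0$ and tends to $\beta_\infty$ as $n\to\infty$.

Reflection of $k$ changes the sign of every $\beta_n$. So part 3 follows from part 1 and Proposition 2(b).

### Part 1

Let $\beta=\inf_n\beta_n>0$. Then $\beta_\infty\ge\beta$.

**Approach to the steady state.** Iterating (7) shows that $Z\ge c_0>0$ for $\tau\ge\lceil1/\varepsilon\rceil$. From then on, the entropy $\mathcal H=\int_0^1\log Z\,d\eta$ lies in $[\log c_0,0]$, the upper bound being Jensen's inequality.

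Consider a later unit time interval and relabel it $[0,1]$. By (4),
$$
\log\frac{Z(1,\xi)}{Z(0,\xi)}=\varepsilon\int_0^1k'(X(\tau,\xi))\,d\tau+\frac{\varepsilon\beta_\infty}{Z(0,\xi)}+O(\varepsilon^2).
$$
Differences of particle positions change at rate $O(\varepsilon)$, and $X(\tau,-\tau)=0$. Hence
$$X(\tau,\xi)=Q(0,\xi)-Q(0,-\tau)+O(\varepsilon).$$
If $j<\xi+\tau<j+1$ with $j\in\mathbb Z$, then both $X(\tau,\xi)$ and $Q(0,\xi)-Q(0,-\tau)$ lie in $(j,j+1)$, where $k'$ is Lipschitz.

Let $\rho$ be the bounded density with quantile function $Q(0,\cdot)$, and let $\rho_n$ be its Fourier coefficients. Integrating in $\xi$ and using Parseval's identity with (20), we get
$$
\begin{aligned}
\mathcal H(1)-\mathcal H(0)&=\varepsilon\Big(\iint k'(x-y)\rho(x)\rho(y)\,dx\,dy+\beta_\infty\int\rho^2\Big)+O(\varepsilon^2)\\
&=\varepsilon\sum_{n\ne0}\beta_{|n|}|\rho_n|^2+O(\varepsilon^2)\\
&\ge\varepsilon\beta\|\rho-1\|_2^2-C\varepsilon^2 .
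\end{aligned}
$$

Among $\lceil\varepsilon^{-2}\rceil$ consecutive unit intervals, one has entropy increment at most $C\varepsilon^2$. At its start,
$$\sup_\eta|Q-\eta|\le\|\rho-1\|_1\le C\sqrt\varepsilon.$$
So there is $T_\varepsilon$ such that every solution on $[0,T_\varepsilon]$ has $\operatorname{osc}(Q-Q^*)\le C\sqrt\varepsilon$ at some time.

**Local contraction.** Let $u=Q-Q^*$, $U(\tau,\xi)=u(\tau,\xi+\tau)$ and $d=\operatorname{osc}u(0)$. Work in the Banach space $C(\mathbb T)/\mathbb R$ with norm $\operatorname{osc}$. Since $U(\tau,-\tau)=0$, equation (8) becomes, modulo constants,
$$
\partial_\tau U(\tau,\xi)=a(\tau,\xi+\tau)\big(U(\tau,\xi)-U(\tau,-\tau)\big).
$$
For $\tau\in[0,1]$, Theorem 1 gives
$$a(\tau,\eta)=\varepsilon k'(\eta)+O(\varepsilon(\varepsilon+d)),\qquad \operatorname{osc}(U(\tau)-U(0))=O(\varepsilon d).$$
Therefore
$$
u(1)=u(0)+\varepsilon\mathcal Lu(0)+O\big(\varepsilon(\varepsilon+d)d\big),\qquad\mathcal Lf=-\beta_\infty f-k'*f .
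$$

Convolution with $k'$ is compact, and its nonzero eigenvalues on this space are Fourier coefficients of $k'$ of nonzero index. By (20), the spectrum of the bounded operator $\mathcal L$ lies in $\operatorname{Re}z\le-\beta$. So
$$\|f\|_*=\sup_{t\ge0}e^{\beta t/2}\operatorname{osc}(e^{t\mathcal L}f)$$
is an equivalent norm. If $\|u(0)\|_*\le C\sqrt\varepsilon$ and $\varepsilon$ is small, then
$$
\|u(1)\|_*\le\big(e^{-\varepsilon\beta/2}+O(\varepsilon^{3/2})\big)\|u(0)\|_*\le(1-\varepsilon\beta/4)\|u(0)\|_* .
$$
This estimate can be iterated from the time found above. Together with (2), it proves (3).

### Part 2

Since $h^*w=1-\varepsilon k+O(\varepsilon^2)$, locally uniformly in $z$ we have
$$
h^*\Delta(z)=\frac{e^z-1}z-\varepsilon\int_0^1k(\eta)e^{z\eta}\,d\eta+O(\varepsilon^2).
$$
Let $\beta_n<0$. By Rouché's theorem, $\Delta$ has a zero
$$z=2\pi in\Big(1+\varepsilon\int_0^1k(\eta)e^{2\pi in\eta}d\eta\Big)+O(\varepsilon^2),$$
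and $\operatorname{Re}z=-\varepsilon\beta_n+O(\varepsilon^2)>0$.

Let $v'+zv=w$ with $v(0)=v(1)=0$, and put $\psi=\operatorname{Re}(e^{z\tau}Z^*v)$. Then
$$\dot\psi=K'(Q^*)\psi+\operatorname{Re}e^{z\tau},$$
and $\|\psi(\tau)\|$ is unbounded. At both endpoints, $\psi=0$ and $\partial_\eta\psi=\operatorname{Re}e^{z\tau}$.

Fix $T$. For small $\theta>0$, the datum $Q^*+\theta\psi(0)$ lies in $\mathcal X$, and its solution $Q_\theta$ exists on $[0,T]$. By (2), $Q_\theta-Q^*=O(\theta)$ there. So $f=Q_\theta-Q^*-\theta\psi$ vanishes initially and at both endpoints, and it satisfies
$$\dot f=K'(Q^*)f+\tilde g(\tau)+O(\theta^2)$$
for some function $\tilde g$. The envelope argument for (2) gives $f=O(\theta^2)$.

If (3) held, dividing by $\theta$ and letting $\theta\to0$ would give $\|\psi(T)\|\le C\|\psi(0)\|$ for all $T$. This is a contradiction. ∎

**Remark 11 (sharpness of (S)).** Take $k=2+\sin(\omega(\phi-\frac12))$ with $2\pi<\omega<4\pi$. Then $k'''=-\omega^2k'$ and $\beta_\infty=-2\sin(\omega/2)>0$. Two integrations by parts give
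$$\beta_1=\frac{4\pi^2\beta_\infty}{4\pi^2-\omega^2}<0.$$
So $\varepsilon k$ is not relaxing for small $\varepsilon$, and $-4\pi^2$ cannot be lowered in Theorem 3.

## 6. Proof of Theorem 6

Now $\delta<0$, and constants depend only on $K$. We show that global existence forces a regularity property that generic data lack:

> There is $L=L(K)$ such that, for every global solution, $Z(0,\cdot)$ is $L$-Lipschitz on a closed set of measure at least $\frac12$.

For $\sigma\in[0,1]$ and $n\ge0$, put
$$y_n(\sigma)=h(\sigma+n)+K(1),\qquad b_n(\sigma)=\log\big(h(\sigma+n)+K(0)\big).$$
By (5), the function $F=\sum_{n\ge0}(n+1)^{-3/2}y_n$ has $\int_0^1F\le C$.

The Hardy–Littlewood maximal inequality gives $M=M(K)$ and a set $\Sigma\subset[0,1]$ of measure at least $\frac12$ with the following property. For $\sigma\in\Sigma$, both $F(\sigma)$ and the average of $F$ over every subinterval containing $\sigma$ are at most $M$.

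Fix $\sigma,\sigma'\in\Sigma$. By (4) and (6), $|A'(\cdot+n)|\le Cy_n$. Hence
$$
|A(\sigma+n)-A(\sigma'+n)|\le C(n+1)^{3/2}|\sigma-\sigma'|.
$$
By (5), $b_n=\log(e^{b_{n+1}}+|\delta|)-A(\cdot+n)$. So the mean value theorem shows that $d_n=|b_n(\sigma)-b_n(\sigma')|$ satisfies
$$
d_n\le q_{n+1}d_{n+1}+C(n+1)^{3/2}|\sigma-\sigma'|,\qquad q_n=\exp\Big(-\frac{|\delta|}{y_n(\sigma)+y_n(\sigma')}\Big).
$$

We have $\sum_{j=1}^n(y_j(\sigma)+y_j(\sigma'))\le2M(n+1)^{3/2}$. The Cauchy–Schwarz inequality then gives $q_1\cdots q_n\le e^{-c\sqrt n}$. Also $d_n\le C\log(n+2)$. Iterating the recursion, we obtain
$$
d_0\le C\sum_{n\ge0}(n+1)^{3/2}e^{-c\sqrt n}\,|\sigma-\sigma'|\le C|\sigma-\sigma'| .
$$
Since $y_0\le M$ on $\Sigma$, the function $y_0$ is $C$-Lipschitz on $\Sigma$.

By (4),
$$Z(0,1-\sigma)=y_0(\sigma)e^{-A_0(\sigma)},\qquad A_0(\sigma)=\int_0^\sigma K'(Q(t,1-\sigma+t))\,dt.$$
Here $|A_0|\le\kappa$, and differentiating as in (6) gives $|A_0'|\le Cy_0$. So $A_0$ is also $C$-Lipschitz on $\Sigma$. Thus $Z(0,\cdot)$ is $L$-Lipschitz on $1-\Sigma$, and by continuity on its closure. This proves the regularity property.

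Let $\mathcal F\subset\mathcal X$ be the set of data with this property. It remains to show that $\mathcal F$ is closed and has empty interior.

*Closedness.* Given a convergent sequence in $\mathcal F$, pass to a subsequence along which the associated closed sets converge in the Hausdorff metric. The limit set has measure at least $\frac12$, and the Lipschitz bound passes to the limit.

*Empty interior.* The set $\mathcal X$ is convex and contains data with positive derivative, so such data are dense in it. Approximate a positive derivative uniformly by a piecewise linear function with the same endpoint values and the same integral. Then add a small, steep zigzag with mean zero and zero endpoint values, so that every slope exceeds $L$ in absolute value.

The result is the derivative of a nearby datum in $\mathcal X$. A set on which it is $L$-Lipschitz contains at most one point of each linear piece, and is therefore finite. So this datum is not in $\mathcal F$. ∎
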